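\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\Tmin}{T_{\min}}
\newcommand{\rk}{\operatorname{rk}}

\title{Irrational Lelong numbers of nef line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The metric with minimal singularities on a nef line bundle can have positive Lelong numbers. We show that these numbers need not be rational, and that the singularities cannot always be resolved by blowing up. Both phenomena occur for the anticanonical bundle of projective manifolds with nef tangent bundle. For arbitrary nef line bundles, every positive real algebraic number occurs as a Lelong number.
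\end{abstract}

\maketitle

\section{Introduction}

\subsection{Minimal singularities of nef line bundles}

Let $L$ be a pseudoeffective line bundle on a projective manifold $X$. Among the closed positive currents in $c_1(L)$ there is one, denoted $\Tmin(L)$, whose potentials are the least singular \cite{DPS01}. If $L$ is big, its Lelong numbers are the asymptotic multiplicities of the linear systems $|kL|$, see \cite{DEL00, Bou04}. In particular they vanish if $L$ is nef and big. Without bigness this fails.

\begin{example} \cite[Example 1.7]{DPS94} \label{example-DPS}
Let $V$ be the non-trivial extension of $\sO_E$ by $\sO_E$ on an elliptic curve $E$. The line bundle $L=\sO_{\PP(V)}(1)$ is nef, but $\Tmin(L)$ is the current of integration along the section given by $V \rightarrow \sO_E$.
\end{example}

These singularities disappear when one adds an arbitrarily small ample class, so they are hard to describe algebraically (cf.\ \cite{Leh14}). Further examples are due to Koike \cite{Koi17} and Cao--H\"oring \cite{CH23}, and there too $\Tmin(L)$ is the current of a divisor. This suggests the following notion, a version with real coefficients of the generalised algebraic singularities used by Lazi\'c and Peternell (cf.\ \cite{LP20}).

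\begin{definition} \label{definition-resolvable}
A closed positive $(1,1)$-current $T$ on a projective manifold $X$ is resolvable if there is a birational morphism $\mu: X' \rightarrow X$ from a projective manifold such that
$$
\mu^* T = [D] + R,
$$
where $D$ is an effective $\R$-divisor and $R$ is a closed positive current all of whose Lelong numbers vanish.
\end{definition}

One has to allow the term $R$ to be singular, since the potentials of $\Tmin(L)$ can be unbounded even if $L$ is nef and big \cite{BEGZ10}.

\begin{question} \label{question-main}
Let $L$ be a nef line bundle on a projective manifold. Are the Lelong numbers of $\Tmin(L)$ rational? Is $\Tmin(L)$ resolvable?
\end{question}

For big line bundles these are the classical questions on the rationality and the existence of Zariski decompositions. They were answered negatively by Cutkosky \cite{Cut86} and Nakayama \cite{Nak04}, and Koike \cite{Koi15} computed $\Tmin$ in Nakayama's example. The singularities in these counterexamples lie on the non-nef locus, so they say nothing about nef line bundles. We do not know a reference that states Question \ref{question-main} in this form, nor any earlier answer to it. We show that both parts have a negative answer, even in the class of manifolds to which Example \ref{example-DPS} belongs.

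\begin{theorem} \label{theorem-nef-tangent}
There exist projective manifolds $X_1$ and $X_2$ with nef tangent bundle such that
\begin{itemize}
\item the current $\Tmin(-K_{X_1})$ has Lelong number $\frac{147+\sqrt 3}{4}$ at some point;
\item the current $\Tmin(-K_{X_2})$ is not resolvable.
\end{itemize}
\end{theorem}

The manifolds are fibre bundles over abelian varieties. Their monodromy comes from the group actions used by Nagata \cite{Nag59} and Mukai \cite{Muk01} for Hilbert's fourteenth problem. The Lelong numbers are then governed by the pseudoeffective cone of a blow-up of $\PP^2$, cf.\ Proposition \ref{proposition-product}.

\subsection{From big line bundles to nef line bundles}

If we drop the condition on the tangent bundle, the singularities of any relative Zariski decomposition appear in a nef class.

\begin{theorem} \label{theorem-transfer}
Let $Y$ be a projective manifold, let $N$ be a big and semiample line bundle on $Y$, and let $M$ be any line bundle on $Y$. For every $k \gg 0$ there exist a projective manifold $X$, a smooth fibration $f: X \rightarrow Y$, a smooth prime divisor $D \subset X$ containing no fibre of $f$, and a nef line bundle $L$ on $X$ with the following property: the closed positive currents in $c_1(L)$ are exactly the currents
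$$
[D] + f^* T,
$$
where $T$ is a closed positive current in $c_1(M+kN)$.
\end{theorem}

This allows us to prescribe the Lelong number and to lower the dimension.

\begin{theorem} \label{theorem-algebraic}
Let $\alpha>0$ be a real algebraic number. Then there exist a projective manifold $X$ and a nef line bundle $L$ on $X$ such that $\alpha$ is the generic Lelong number of $\Tmin(L)$ along a prime divisor. For $\alpha=\frac{\sqrt 5-1}{2}$ one can take $\dim X=5$.

Moreover there is a nef line bundle $L$ on a projective manifold of dimension six such that $\Tmin(L)$ is not resolvable.
\end{theorem}

\subsection{Outlook}

On surfaces Question \ref{question-main} has a positive answer (Proposition \ref{proposition-surface}). Even there, a theorem of Koike implies that the Lelong numbers can change under conjugation by an automorphism of $\C$ (Proposition \ref{proposition-galois}).

We do not know whether irrational Lelong numbers occur in dimension three or four, or whether transcendental ones occur at all. All our line bundles have a non-zero section, so the following question also remains open.

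\begin{question}
Is there a nef line bundle $L$ such that $\Tmin(L)$ has positive Lelong numbers on a Zariski dense set?
\end{question}

\section{Notation and basic results}

All varieties are complex. We refer to \cite{Dem12} for currents and singular metrics, and to \cite{Laz04} for positivity of vector bundles. The bundle $\PP(V)$ parametrises one-dimensional quotients. We often write line bundles additively, and we omit pull-backs when they are clear.

A singular metric on $L$ is given by local weights $\varphi$, and we call it psh if the weights are plurisubharmonic and not identically $-\infty$. Its curvature current is $dd^c \varphi$, normalised by $dd^c \log|z| = \delta_0$ on $\C$. Every closed positive current in $c_1(L)$ is the curvature of a psh metric. The weights of $\Tmin(L)$ dominate those of any other psh metric up to an additive constant.

Let $z_1, \ldots, z_n$ be local coordinates centred at a point $x$, and let $T=dd^c \varphi$ near $x$. For $w \in \R_{>0}^n$ the Kiselman number of $T$ is
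$$
\nu_w(T) := \lim_{r \to 0} \frac{1}{\log r} \max \{ \varphi(z) \ : \ |z_i| = r^{w_i} \mbox{ for all } i \}.
$$
For $w=(1, \ldots, 1)$ this is the Lelong number $\nu(T,x)$. Note that $\nu_w(\Tmin(L))$ is the minimum of $\nu_w(T)$ over all closed positive currents $T$ in $c_1(L)$. If $w$ is rational, then $\nu_w(T)$ is, up to a factor depending only on $w$, the generic Lelong number of the pull-back of $T$ along a divisor of a toric modification (cf.\ \cite{BFJ08}).

We call a continuous function piecewise affine if its graph is contained in a finite union of graphs of affine functions.

\begin{lemma} \label{lemma-piecewise}
Let $T$ be a resolvable current. For any local coordinates there is a piecewise affine function on $\R_{>0}^n$ that coincides with $w \mapsto \nu_w(T)$ at the rational points.
\end{lemma}

\begin{proof}
Write $\mu^* T=[D]+R$ as in Definition \ref{definition-resolvable}. Every divisor on $X'$ is a difference of very ample divisors, so $D=\sum_k c_k D_k$ with $c_k \in \R$ and $\sO_{X'}(-D_k)$ globally generated. Let $f_{k,l}$ be finitely many rational functions generating $\sO_{X'}(-D_k)$, and set $u_k := \log \max_l |f_{k,l}|$. Locally on $X'$, the function $\mu^*(\varphi - \sum c_k u_k)$ is the sum of a potential of $R$ and a bounded function.

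By \cite{Fav99, Kis00}, the pull-back of a current with vanishing Lelong numbers under a modification of manifolds again has vanishing Lelong numbers. For rational $w$ we apply this to a modification of a neighbourhood of $x$ that dominates both $X'$ and the toric modification. We obtain
$$
\nu_w(T) = \sum_k c_k \min_l v_w(f_{k,l}),
$$
where $v_w$ is the monomial valuation with weights $w$. For a holomorphic germ $f \neq 0$, the function $w \mapsto v_w(f)$ is the minimum of finitely many linear forms by Dickson's lemma. The statement follows.
\end{proof}

We will use Kiselman's minimum principle in the following form.

\begin{lemma} \cite{Kis78} \label{lemma-kiselman}
Let $U \subset \C^k$ be a convex open set, and let $\Psi(z,x)$ be a psh function on $U \times (\C^*)^m$ that depends only on $z, |x_1|, \ldots, |x_m|$. For $a \in \R^m$ the function
$$
\psi_a(z) := \inf_x \Big( \Psi(z,x) - \sum a_i \log |x_i| \Big)
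$$
is psh or identically $-\infty$, and $\Psi(z,x) = \sup_a \big( \psi_a(z) + \sum a_i \log |x_i| \big)$.
\end{lemma}

The last formula is Legendre duality: for fixed $z$, the function $\Psi$ is convex in the variables $\log|x_i|$ or identically $-\infty$.

The next lemma is the Liouville property behind Example \ref{example-DPS}.

\begin{lemma} \label{lemma-liouville}
Let $u$ be a psh function on $\C^n$ such that $u(z) \leq C \log(2+|z|)$. Assume that $u(z+v)=u(z)$ for all $v$ in a set that spans $\C^n$ over $\C$. Then $u$ is constant.
\end{lemma}

\begin{proof}
Fix $z$ and a period $v$. If $s \mapsto u(z+sv)$ is not identically $-\infty$, it is a subharmonic function of $q=e^{2 \pi i s} \in \C^*$. Its maximum on the circle $|q|=e^t$ is a convex function of $t \in \R$ bounded above by $C' \log(2+|t|)$, hence constant. A subharmonic function on $\C^*$ that is bounded above is constant. Thus $u$ is constant on every complex line parallel to $v$.
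\end{proof}

\section{Fibre bundles with unipotent monodromy}

\subsection{The construction}

Let $Z$ be a projective manifold with an algebraic action of the vector group $G=\C^g$, and let $L_Z$ be an ample $G$-linearised line bundle. The lattice $\Lambda=\Z[i]^g$ acts on $\C^g \times Z$ by
$$
\lambda \cdot (z,p) := (z+\lambda, \bar\lambda \cdot p).
$$
The quotient $X$ is a fibre bundle $\pi: X \rightarrow A := \C^g/\Lambda$ with fibre $Z$, and $L_Z$ induces a line bundle $L$ on $X$. We call $(X,L)$ the suspension of $(Z,L_Z)$. Since $G$ has no non-trivial algebraic character, the linearisation of $L_Z$ is unique. In particular $L_Z=-K_Z$ gives $L=-K_X$.

\begin{proposition} \label{proposition-suspension}
The manifold $X$ is projective and $L$ is nef. If $T_Z$ is globally generated, then $T_X$ is nef. The psh metrics on $L$ are exactly those induced by the $G$-invariant psh metrics on $L_Z$.
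\end{proposition}

The use of periodic psh functions in the proof follows \cite[Example 1.7]{DPS94} and \cite[Section 3]{CH23}. The latter paper treats the projectivisation of an extension of $\sO^{\oplus r}$ by $\sO$ over any compact K\"ahler manifold.

\begin{proof}
Choose $k$ such that $kL_Z$ is very ample. The bundle $\pi_* \sO_X(kL)$ is flat with fibre $H^0(Z, kL_Z)$, on which $G$ acts unipotently. Thus it is an iterated extension of trivial line bundles, hence nef. The manifold $X$ embeds into its projectivisation, and $kL$ is the restriction of the tautological bundle. This gives the first statement.

If $T_Z$ is globally generated, then $T_{X/A}$ is a quotient of the pull-back of the flat bundle with fibre $H^0(Z,T_Z)$, which is nef for the same reason. So the extension $T_X$ of $\pi^* T_A$ by $T_{X/A}$ is nef.

A $G$-invariant metric on $L_Z$ clearly descends to $L$. Conversely, take a psh metric on $L$. The logarithm of the dual norm is a psh function $\Phi(z,\xi)$ on $\C^g \times L_Z^{-1}$ such that $\Phi(z+\lambda, \bar\lambda \cdot \xi) = \Phi(z, \xi)$ for $\lambda \in \Lambda$. Fix $\xi \in L_Z^{-1}$ and set
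$$
u(z,t) := \Phi(z, t \cdot \xi), \qquad (z,t) \in \C^g \times G.
$$
This function is psh or identically $-\infty$. It has the periods $(\lambda, \bar\lambda)$, and these span $\C^{2g}$ over $\C$.

Let $(s_j)$ be a basis of $H^0(Z,kL_Z)$, viewed as functions on $L_Z^{-1}$. For $z$ in a compact fundamental domain of $\Lambda$ we have $\Phi(z, \cdot) \leq C + \frac1k \log \max_j |s_j|$. For arbitrary $z$, choose $\lambda$ such that $z-\lambda$ lies in this domain. Then
$$
u(z,t) = u(z-\lambda, t-\bar\lambda) \leq C + \frac1k \log \max_j |s_j((t-\bar\lambda) \cdot \xi)| \leq C' \log (2+|z|+|t|),
$$
because $t \mapsto s_j(t \cdot \xi)$ is a polynomial. By Lemma \ref{lemma-liouville} the function $u$ is constant. Hence $\Phi$ does not depend on $z$ and is $G$-invariant.
\end{proof}

To prove Theorem \ref{theorem-transfer} we present the metrics on $M+kN$ as the invariant metrics on an ample line bundle. This is a projective analogue of presenting the functions on a quasi-affine variety as a ring of invariants, cf.\ \cite{Win03}.

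\begin{proof}[Proof of Theorem \ref{theorem-transfer}]
Let $\mu: Y \rightarrow Y_0$ be the birational morphism with connected fibres defined by $N$. Choose an exact sequence of vector bundles
\begin{equation} \label{sequence-W}
0 \rightarrow M \rightarrow W \rightarrow Q \rightarrow 0
\end{equation}
with $Q \neq 0$ such that $W$ is ample on the fibres of $\mu$. For instance one can take $W = H^{\oplus (\dim Y+1)}$, where $H$ is ample and $H-M$ is very ample. Let $e$ be the class of this extension.

Since $\mu$ is birational, the bundle $Q^* \otimes M \otimes N^l$ is generically generated by its global sections for $l$ large and divisible. Choose sections $s_1, \ldots, s_q$ of $N^l$, with $q \geq 1$, that have no common zero on the positive-dimensional fibres of $\mu$. The class $(s_1 e, \ldots, s_q e)$ defines an extension
$$
0 \rightarrow M \otimes N^l \rightarrow V_0 \rightarrow Q^{\oplus q} \rightarrow 0.
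$$
On a reduced positive-dimensional fibre of $\mu$ the $s_i$ are constants, not all zero. So there $V_0$ is isomorphic to $W \oplus Q^{\oplus (q-1)}$, which is ample. Consequently $V := V_0 \otimes N^{k-l}$ is ample for $k \gg 0$.

Set $Z := \PP(V)$ and $L_Z := \sO_{\PP(V)}(1)$. The subbundle $M \otimes N^k \subset V$ defines a section $\sigma$ of $L_Z-M-kN$ with smooth divisor $D_Z$. The complement $Z \setminus D_Z$ parametrises the splittings of this subbundle in the fibres. It is therefore an affine bundle over $Y$ under the vector bundle
$$
\mathcal{F} := (Q^{\oplus q})^* \otimes M \otimes N^l.
$$
Choose a subspace $G \subset H^0(Y, \mathcal{F})$ of dimension $\rk \mathcal{F}$ that generates $\mathcal{F}$ at a general point. An element $t \in G$ defines an endomorphism of $V$, and the product of two such endomorphisms is zero. So $t \mapsto \mathrm{id}+t$ is an action of $G$ on $V$. It fixes $\sigma$ and is transitive on the general fibre of $Z \setminus D_Z \rightarrow Y$.

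Let $\varphi$ be a $G$-invariant psh weight on $L_Z$. On $Z \setminus D_Z$ the difference $\varphi-\log|\sigma|$ is a psh weight on the pull-back of $M+kN$, and it is constant on the general fibre. In a local trivialisation of the affine bundle, its maximum over the closed unit ball of each fibre is a psh function $\psi$ on the base. The psh functions $\varphi$ and $\log|\sigma|+\psi$ agree almost everywhere, hence everywhere. Conversely, $\log|\sigma|+\psi$ is an invariant psh weight for every psh weight $\psi$ on $M+kN$.

Let $(X,L)$ be the suspension of $(Z,L_Z)$. The map $Z \rightarrow Y$ and the divisor $D_Z$ are $G$-invariant, so they induce $f$ and $D$. We conclude with Proposition \ref{proposition-suspension}.
\end{proof}

\begin{remark} \label{remark-dimension}
The proof gives $\dim X = \dim Y + 2q \cdot \rk Q$. Moreover we have $\Tmin(L) = [D]+f^* \Tmin(M+kN)$.
\end{remark}

\subsection{Prescribing the Lelong number}

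Let $B$ be an abelian variety, let $L_1, \ldots, L_m$ be ample line bundles on $B$, and let $M$ be any line bundle on $B$. As in \cite{Cut86, Nak04} we consider
$$
Y := \PP(\sO_B \oplus L_1 \oplus \ldots \oplus L_m), \qquad N := \sO_Y(1).
$$
We have tautological sections $x_0$ of $N$ and $x_i$ of $N-L_i$. Let $B_0 \simeq B$ be the locus $x_1=\ldots=x_m=0$. The line bundle $N$ is semiample. A curve $C$ on which some $x_i$ with $i \geq 1$ does not vanish identically satisfies $N \cdot C \geq L_i \cdot C$. Since $N$ is ample on the fibres of $Y \rightarrow B$, this implies $N \cdot C>0$. Thus $N$ is big and contracts exactly $B_0$. Set
$$
\Delta_k := \Big\{ a \in \R_{\geq 0}^m \ : \ \sum a_i \leq k, \quad M+\sum a_i L_i \mbox{ is nef} \Big\},
$$
which is not empty for $k \gg 0$. The following lemma is essentially contained in \cite{Nak04, Koi15}. We include the short proof.

\begin{lemma} \label{lemma-toric}
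Let $k \gg 0$. At a point of $B_0$ take as coordinates $x_1, \ldots, x_m$, with weights $w_1, \ldots, w_m$, together with coordinates $z$ on $B$ with arbitrary positive weights. Then the Kiselman number of $\Tmin(M+kN)$ is $\min_{a \in \Delta_k} \sum w_i a_i$.
\end{lemma}

\begin{proof}
On an abelian variety every pseudoeffective class is nef and contains a smooth semipositive form. For $a \in \Delta_k$ let $\theta_a$ be such a form in $M+\sum a_i L_i$. The current
$$
\Big(k-\sum a_i\Big)[x_0=0] + \sum a_i [x_i=0] + \theta_a
$$
lies in $c_1(M+kN)$ and has Kiselman number $\sum w_i a_i$.

For the opposite inequality take a psh metric on $M+kN$. Replacing it by its maximum over the rotations of the $x_i$, we can assume that it is rotation invariant. Trivialise $N$ by $x_0$, and let $\Psi(z,x)$ be the local weights. The functions $\psi_a$ of Lemma \ref{lemma-kiselman} are local weights on $M+\sum a_i L_i$. Locally in $z$ we have $\Psi \leq k \log^+|x|+C$. Hence $\psi_a \equiv -\infty$ unless $a \in \Delta_k$. Since also $\psi_a(z) \leq \Psi(z,1,\ldots,1) \leq C$, we obtain
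$$
\Psi(z,x) \leq C + \max_{a \in \Delta_k} \sum a_i \log |x_i|. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-algebraic}]
We take $B=E^g$ for an elliptic curve $E$. Every symmetric integral $g \times g$ matrix is the class of a line bundle on $B$. A real symmetric matrix is nef (resp.\ ample) if and only if it is positive semidefinite (resp.\ definite).

{\em Step 1. The number $\alpha$ is the maximum of a rational polynomial on $[0,1]$.}
Applying a rational affine transformation to $\alpha$, we find $\theta \in (0,1)$ such that $\Q(\theta)=\Q(\alpha)$ and no other conjugate of $\theta$ lies in $[0,1]$. Let $h$ be its minimal polynomial. Choose $p_0 \in \Q[s]$ with $p_0(\theta)=\alpha$. Since $h'(\theta) \neq 0$, we can add a multiple of $h$ to $p_0$ so that $p_0'(\theta)=0$. Then $(p_0-\alpha)/h^2$ is bounded on $[0,1]$. Thus for $c \in \Q$ large the polynomial $p := p_0-ch^2$ satisfies $\max_{[0,1]} p = \alpha$.

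{\em Step 2. Choice of the line bundles.}
Fix $e \geq 1$ with $2e \geq \deg p$ and set $g=2e+1$. Let $\mathcal{S}$ be the space of block diagonal real symmetric matrices with blocks $(P_{ij})_{0 \leq i,j \leq e}$ and $(P'_{ij})_{0 \leq i,j \leq e-1}$. Consider the linear surjection
$$
\gamma: \mathcal{S} \rightarrow \R[s]_{\leq 2e}, \qquad (P,P') \mapsto \sum P_{ij} s^{i+j} + s(1-s) \sum P'_{ij} s^{i+j}.
$$
By the Markov--Luk\'acs theorem, $\gamma$ maps the positive semidefinite cone onto the cone of polynomials that are non-negative on $[0,1]$. It therefore maps the interior onto the interior. So we can choose rational matrices $P_0, P_1 \in \mathcal{S}$ with $\gamma(P_0)=-p$, $\gamma(P_1)=1$ and $P_1$ positive definite.

Choose rational matrices $K_1, \ldots, K_m \in \ker \gamma$ whose convex hull is a neighbourhood of $0$ in $\ker \gamma$, and which are so small that all $P_1+K_i$ are positive definite. For a positive integer $r$ set
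$$
L_i := P_1+K_i, \qquad M := P_0 - rP_1.
$$
Then $\gamma(M+\sum a_i L_i) = \sum a_i - r - p$. Hence $\sum a_i \geq r+\alpha$ for every $a \in \Delta_k$.

On the other hand, there is a $K \in \ker \gamma$ such that $P_0+\alpha P_1+K$ is positive semidefinite. For $r$ large we can write $K=\sum a_i K_i$ with $a_i \geq 0$ and $\sum a_i = r+\alpha$. Thus for $k \gg 0$ we have
$$
\min_{a \in \Delta_k} \sum a_i = r+\alpha.
$$
Multiplying $M$ and the $L_i$ by a common denominator does not change $\Delta_k$, so we can assume that they are line bundles.

{\em Step 3. Conclusion for arbitrary $\alpha$.}
Let $\beta: Y' \rightarrow Y$ be the blow-up of $B_0$, with exceptional divisor $F$. By Lemma \ref{lemma-toric} the generic Lelong number of $\beta^* \Tmin(M+kN)$ along $F$ is $r+\alpha$. Every closed positive current in $\beta^* c_1(M+kN)$ is a pull-back, so
$$
\Tmin(\beta^*(M+kN)-rF) = \beta^* \Tmin(M+kN) - r[F].
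$$
This current has generic Lelong number $\alpha$ along $F$. We apply Theorem \ref{theorem-transfer} to $Y'$, $\beta^* N$ and $\beta^* M-rF$, and take the prime divisor $f^{-1}(F)$.

{\em Step 4. The examples of dimension five and six.}
Let $B=E \times E$ and
$$
M = \begin{pmatrix} -1 & 0 \\ 0 & 1 \end{pmatrix}, \qquad
L_1 = \begin{pmatrix} 2 & 1 \\ 1 & 1 \end{pmatrix}, \qquad
L_2 = \begin{pmatrix} 2 & -1 \\ -1 & 1 \end{pmatrix}.
$$
Let $J$ be the pull-back of a line bundle of degree two on the first factor. It is generated by two sections, and $M+J$ is ample on $B$. So for \eqref{sequence-W} we can take the pull-back to $Y$ of
$$
0 \rightarrow M \rightarrow (M \otimes J)^{\oplus 2} \rightarrow M \otimes J^2 \rightarrow 0.
$$
Since $x_0$ does not vanish on $B_0$, we can also take $q=1$. By Remark \ref{remark-dimension} we get $\dim X = m+4$.

For $m=1$ we have $\det(M+aL_1) = a^2+a-1$, so $\min \Delta_k = \frac{\sqrt 5-1}{2}$. By Lemma \ref{lemma-toric} this is the generic Lelong number of $\Tmin(L)$ along the divisor $f^{-1}(B_0)$.

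For $m=2$, set $s=a_1+a_2$. The nefness condition defining $\Delta_k$ reads
$$
s \geq \tfrac12, \qquad (2s-1)(s+1) \geq (a_1-a_2)^2.
$$
The minimum of $s$ is attained only at $(\frac14, \frac14)$, and near this point the boundary of $\Delta_k$ is an arc of a hyperbola. Thus the continuous function $w \mapsto \min_{a \in \Delta_k} (w_1a_1+w_2a_2)$ is not piecewise affine near $(1,1)$. Since $f$ is a submersion, these numbers are Kiselman numbers of $\Tmin(L)$ at a point of $f^{-1}(B_0) \setminus D$. By Lemma \ref{lemma-piecewise} this current is not resolvable.
\end{proof}

\section{Manifolds with nef tangent bundle}

\subsection{A growth problem on $\C^3$}

Let $p_1, \ldots, p_n \in \PP^2$ be distinct points, not all on a line, and choose representatives $v_i \in \C^3$. Let $S$ be the blow-up of these points. Denote by $H$ the pull-back of a line and by $E_i$ the exceptional curves. For $b \in \R_{\geq 0}^n$ we set
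$$
D(d,b) := dH-\sum (d-b_i)E_i, \qquad \tau(b) := \max \{ d \geq 0 \ : \ D(d,b) \mbox{ is pseudoeffective} \}.
$$
The class $D(0,b)$ is effective. If $p_i, p_j, p_k$ are not collinear, intersecting with the nef class $2H-E_i-E_j-E_k$ gives $\tau(b) \leq b_i+b_j+b_k$. The function $\tau$ is concave, upper semicontinuous and homogeneous of degree one.

Let $\sP(b)$ be the set of psh functions $\psi$ on $\C^3$ such that
\begin{equation} \label{equation-growth}
\psi\Big(\sum u_i v_i\Big) \leq \sum b_i \log^+ |u_i| + O(1) \qquad \mbox{for } u \in \C^n.
\end{equation}
The set $\Omega := \{ \sum u_i v_i : |u_i| \leq 1 \}$ is a compact neighbourhood of the origin. The maximum of $\psi$ on $R \cdot \Omega$ is a convex function of $\log R$. We denote its slope at infinity by $\deg \psi$.

\begin{lemma} \label{lemma-growth}
Every $\psi \in \sP(b)$ satisfies $\deg \psi \leq \tau(b)$.

Conversely, assume that the $b_i$ are positive rational numbers, and let $0<d<\tau(b)$ be rational. Then for some $k>0$ such that $kd$ and the $kb_i$ are integers, there is a non-zero homogeneous polynomial $h$ of degree $kd$ on $\C^3$ such that $h(\sum u_i v_i)$ has degree at most $kb_i$ in each $u_i$. In particular $\frac1k \log|h| \in \sP(b)$.
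\end{lemma}

\begin{proof}
Set $d=\deg \psi$. Then $\psi$ defines a closed positive current $T$ of degree $d$ on $\PP^3$ whose generic Lelong number along the plane at infinity is zero. We view the $p_i$ as points of this plane, and we claim that $\nu(T,p_i) \geq d-b_i$.

Complete $v_i$ to a basis $v_i, v', v''$ and write a point of $\C^3$ as $uv_i+y_1v'+y_2v''$. Then $1/u, y_1/u, y_2/u$ are coordinates centred at $p_i$, and $\psi-d\log|u|$ is a local potential of $T$. On the torus where these coordinates have absolute value $r$ we have $|u|=1/r$ and $|y_1|=|y_2|=1$. By \eqref{equation-growth} the potential is there at most $(d-b_i)\log r+O(1)$, which proves the claim.

Now blow up the points $p_i$ in $\PP^3$, with exceptional divisors $\tilde E_i$, and let $\tilde T$ be the pull-back of $T$. The current $\tilde T-\sum (d-b_i)[\tilde E_i]$ is positive. Its generic Lelong number is zero along the strict transform of the plane at infinity, which is isomorphic to $S$. By Demailly's regularisation theorem \cite{Dem92}, its class contains currents with analytic singularities and arbitrarily small negative part whose potentials are not identically $-\infty$ on $S$. So the restriction $D(d,b)$ of this class to $S$ is pseudoeffective. This shows $d \leq \tau(b)$.

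For the converse, note that $D(d,b)$ is big for $0<d \leq \min b_i$. By convexity it is big for $0<d<\tau(b)$. A non-zero section of $kD(d,b)$ is a homogeneous polynomial $h$ of degree $kd$ with multiplicity at least $k(d-b_i)$ at $p_i$. Its degree on the lines parallel to $v_i$ is at most $kd-k(d-b_i)=kb_i$.
\end{proof}

\subsection{Two suspensions}

Let $b_1, \ldots, b_n \geq 2$ be integers. The manifold
$$
Z_1 := \prod_{i=1}^n \PP^{b_i-1}
$$
is an equivariant compactification of the vector group $\prod \C^{b_i-1}$. Let $u_i$ be the first coordinate on $\C^{b_i-1}$, and let $G_1$ be the subgroup defined by $\sum u_i v_i=0$. We denote by $(X_1,-K_{X_1})$ the suspension of $(Z_1,-K_{Z_1})$ for the action of $G_1$.

\begin{proposition} \label{proposition-product}
The tangent bundle of $X_1$ is nef, and $\Tmin(-K_{X_1})$ has Lelong number $\sum b_i - \tau(b)$ at some point.
\end{proposition}

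\begin{proof}
By Proposition \ref{proposition-suspension} the tangent bundle is nef, and we only have to study the $G_1$-invariant psh metrics on $-K_{Z_1} = \sO(b_1, \ldots, b_n)$. A psh metric on this bundle is given by a psh function on $\prod \C^{b_i-1}$ that is bounded above by $\sum b_i \log^+|z_i|+O(1)$, where $z_i \in \C^{b_i-1}$. It is invariant if and only if this function is $\psi(\sum u_i v_i)$ with $\psi \in \sP(b)$.

Let $o \in Z_1$ be the point whose $i$-th component is the point at infinity of the $u_i$-axis. The functions $s_i=1/u_i$ are part of a system of coordinates centred at $o$. In these coordinates the weight of the metric is
$$
\psi\Big(\sum v_i/s_i\Big) + \sum b_i \log |s_i|.
$$
Its maximum for $|s_1|=\ldots=|s_n|=r$ is $\max_{r^{-1} \Omega} \psi + \sum b_i \log r$. So its Lelong number at $o$ is $\sum b_i-\deg \psi$. By Lemma \ref{lemma-growth} the infimum of these numbers is $\sum b_i-\tau(b)$.
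\end{proof}

Now let $Z_2 := \PP^{2n-1}$, with homogeneous coordinates $x_i, y_i$. We consider Nagata's action of the group $G_2 := \{ t \in \C^n : \sum t_i v_i=0 \}$, given by
$$
(x_i,y_i) \mapsto (x_i, y_i+t_ix_i).
$$
Let $(X_2,L)$ be the suspension of $(Z_2,\sO(1))$. Then $T_{X_2}$ is nef and $-K_{X_2}=2nL$.

\begin{proposition} \label{proposition-nagata}
If $\Tmin(-K_{X_2})$ is resolvable, then $\tau$ is piecewise affine.
\end{proposition}

\begin{proof}
An invariant psh metric on $\sO(1)$ is a $G_2$-invariant psh function $\Phi$ on $\C^{2n}$ such that $\Phi(cx,cy)=\Phi(x,y)+\log|c|$. For $w \in \R^n$ we set
$$
m_\Phi(w) := \lim_{r \to 0} \frac{1}{\log r} \max \{ \Phi(x,y) \ : \ |x_i|=r^{w_i+1}, \ |y_i|=r^{w_i} \}.
$$
Let $\Sigma$ be the simplex of all $b \in \R^n_{\geq 0}$ with $\sum b_i=1$. We claim that
\begin{equation} \label{equation-legendre}
\inf_\Phi m_\Phi(w) = m(w) := \min_{b \in \Sigma} \Big( 1+\sum w_ib_i-\tau(b) \Big).
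\end{equation}
We first explain why this implies the statement. If $w_j=0$ and $w_i>0$ for $i \neq j$, then $m_\Phi(w)$ is a Kiselman number at the origin of the affine chart $y_j=1$. By Proposition \ref{proposition-suspension}, the number $m(w)$ is thus a Kiselman number of $\Tmin(L)$, where the coordinates on the abelian variety get weight one. If $\Tmin(L)$ is resolvable, Lemma \ref{lemma-piecewise} shows that the continuous function $m$ is piecewise affine on each of these $n$ sets of weights. Adding a constant to all the $w_i$ adds the same constant to $m$. So the concave function $m$ is piecewise affine on $\R^n$. By Legendre duality $\tau$ is piecewise affine on $\Sigma$, and by homogeneity on $\R^n_{\geq 0}$.

{\em Proof of \eqref{equation-legendre}.}
The rotations $(x_i,y_i) \mapsto e^{\sqrt{-1}\theta_i}(x_i,y_i)$ commute with $G_2$. Replacing $\Phi$ by its maximum over these rotations does not change $m_\Phi$, so we can assume that $\Phi$ is invariant under them. On the set where all $x_i \neq 0$, put $u_i=y_i/x_i$. Then
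$$
\Phi(x,y) = \Psi\Big(\sum u_iv_i, \, x\Big) \leq C + \max_i \big( \log|x_i|+\log^+|u_i| \big),
$$
where $\Psi$ is a psh function on $\C^3 \times (\C^*)^n$ to which Lemma \ref{lemma-kiselman} applies. The inequality shows that $\psi_b \equiv -\infty$ for $b \notin \Sigma$. For $b \in \Sigma$ we choose $\log|x_i|=-\log^+|u_i|$ and obtain
$$
\psi_b\Big(\sum u_iv_i\Big) \leq C+\sum b_i \log^+|u_i|.
$$
In particular $\psi_b \leq C$ on $\Omega$. By Lemma \ref{lemma-growth} and convexity we get $\psi_b \leq C+\tau(b) \log R$ on $R \cdot \Omega$ for all $R \geq 1$, with $C$ independent of $b$. On the torus in the definition of $m_\Phi(w)$ we have $|u_i|=1/r$, so there
$$
\Phi \leq C+\sup_{b \in \Sigma} \Big( \big(1+\sum w_ib_i-\tau(b)\big) \log r \Big) = C+m(w)\log r.
$$
Hence $m_\Phi(w) \geq m(w)$.

Conversely, let $b$ be a rational point in the interior of $\Sigma$, and take $d$, $k$ and $h$ as in Lemma \ref{lemma-growth}. Then
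$$
P := \prod x_i^{kb_i} \cdot h\Big(\sum \frac{y_i}{x_i}v_i\Big)
$$
is a non-zero $G_2$-invariant homogeneous polynomial of degree $k$. Each of its monomials has degree $kb_i$ in $(x_i,y_i)$ and total degree $kd$ in $y$. So $\Phi=\frac1k \log|P|$ satisfies $m_\Phi(w)=1+\sum w_ib_i-d$. We let $d$ tend to $\tau(b)$. The infimum of a finite convex function on $\Sigma$ can be computed on the rational interior points, so this proves \eqref{equation-legendre}.
\end{proof}

\subsection{The dual Hesse configuration}

Let $\zeta$ be a primitive cube root of unity. We take for $p_1, \ldots, p_{12}$ the singular points of the union of nine lines
$$
(x^3-y^3)(y^3-z^3)(z^3-x^3)=0.
$$
They split into four triples: the coordinate points, and the points $[1:\zeta^i:\zeta^j]$ with $i+j$ fixed modulo three. Each point lies on three lines, and each line contains exactly one point of each triple. Two points from different triples are joined by one of the lines.

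The strict transforms $C_1, \ldots, C_9 \subset S$ of the lines are disjoint curves of self-intersection $-3$. We use the following classical fact, see \cite{Tot10}: their contraction $\rho: S \rightarrow S_0$ is the quotient of $E \times E$, where $E=\C/\Z[\zeta]$, by the scalar action of $\zeta$. As on any abelian surface, the pseudoeffective classes on $S_0$ are therefore those of the closed positive cone.

\begin{lemma} \label{lemma-hesse}
Assume that $b$ takes the constant values $\beta_1, \ldots, \beta_4$ on the four triples. Let $\beta$ be their mean and $\sigma := (\sum_{a=1}^4 (\beta_a-\beta)^2)^{1/2}$. If $3\sqrt 3 \, \sigma \leq 2\beta$, then
$$
\tau(b) = \frac32 \beta-\frac{\sqrt 3}{4}\sigma.
$$
\end{lemma}

\begin{proof}
For a class $D$ on $S$ we set
$$
\bar D := \rho^*\rho_* D = D+\frac13 \sum_j (D \cdot C_j) C_j.
$$
One computes $\bar H^2=4$ and $\bar H \cdot \bar E_i=1$. Moreover $\bar E_i \cdot \bar E_k$ is $0$ if $p_i$ and $p_k$ belong to the same triple (including the case $i=k$), and $\frac13$ otherwise. By the Hodge index theorem $\bar E_i$ depends only on the triple. We denote these four classes by $f_1, \ldots, f_4$.

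The relation $\sum C_j=9H-3\sum E_i$ gives $\bar H=\sum f_a$. Thus for $D=D(d,b)$ we have $\bar D=\sum (3\beta_a-2d)f_a$, and
$$
\bar D \cdot \bar H = 4(3\beta-2d), \qquad \bar D^2 = 4(3\beta-2d)^2-3\sigma^2.
$$
So $\bar D$ is pseudoeffective if and only if $d \leq d_0 := \frac32\beta-\frac{\sqrt 3}{4}\sigma$. Since $\rho_*$ preserves pseudoeffectivity, we get $\tau(b) \leq d_0$.

For $d=d_0$ our assumption gives $D \cdot C_j=4\beta-3d_0 \leq 0$. Hence $D-\bar D$ is effective and $D$ is pseudoeffective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-nef-tangent}]
For $(\beta_1, \ldots, \beta_4)=(3,3,4,4)$ we have $\beta=\frac72$ and $\sigma=1$. Lemma \ref{lemma-hesse} applies and gives $\tau(b)=\frac{21-\sqrt 3}{4}$. Since $\sum b_i=42$, Proposition \ref{proposition-product} yields the Lelong number $\frac{147+\sqrt 3}{4}$ on $X_1$.

The formula of Lemma \ref{lemma-hesse} holds in a neighbourhood of $(1,1,1,1)$, so $\tau$ is not piecewise affine. By Proposition \ref{proposition-nagata} the current $\Tmin(-K_{X_2})$ is not resolvable.
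\end{proof}

\section{Two remarks on surfaces}

The first statement follows from standard properties of the Siu decomposition.

\begin{proposition} \label{proposition-surface}
Let $L$ be a nef line bundle on a smooth projective surface. Then either all the Lelong numbers of $\Tmin(L)$ vanish, or $\Tmin(L)$ is the current of an effective $\Q$-divisor.
\end{proposition}

\begin{proof}
The first case holds if $L$ is big or numerically trivial. So we can assume that $L^2=0$ and $L \not\equiv 0$. Let $\Tmin(L)=\sum a_i[C_i]+R$ be the Siu decomposition, with $a_i>0$. On a surface, the class of a closed positive current with no divisorial part is nef \cite{Dem92}. Since $L \cdot \{R\}=0$, the Hodge index theorem gives $\{R\}=c \cdot c_1(L)$ with $c \geq 0$.

{\em 1st case. Assume that $c>0$.} If $R$ had Lelong number $\nu>0$ at a point, its strict transform on the blow-up would have a nef class of square $-\nu^2$. Thus $R/c$ is a current in $c_1(L)$ with vanishing Lelong numbers, and so is $\Tmin(L)$.

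{\em 2nd case. Assume that $c=0$.} Then $R=0$. Every closed positive current in $c_1(L)$ dominates $\sum a_i[C_i]$ and has the same class, so it is equal to it. A linear relation between the classes of the $C_i$ would allow us to perturb the $a_i$, so these classes are linearly independent. Hence the sum is finite and the $a_i$ are rational.
\end{proof}

Let $S_\lambda$ be the blow-up of $\PP^2$ in nine distinct smooth points of an irreducible nodal cubic. Let $C \in |-K_{S_\lambda}|$ be the strict transform of the cubic, and let $\lambda \in \mathrm{Pic}^0(C) \simeq \C^*$ be its normal bundle. Koike \cite{Koi17} proved the following two statements:
\begin{itemize}
\item if $|\lambda| \neq 1$, the current $[C]$ has minimal singularities;
\item if $|\lambda|=1$ and $|\lambda^k-1| \geq c k^{-e}$ for some $c,e>0$ and all $k \geq 1$, then $-K_{S_\lambda}$ has a smooth metric with semipositive curvature.
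\end{itemize}
We record a direct consequence.

\begin{proposition} \label{proposition-galois}
There exist a smooth projective surface $S$ with $-K_S$ nef and an automorphism $\iota$ of the field $\C$ such that the multiplier ideal of $\Tmin(-K_S)$ is not trivial, while the conjugate surface $S^\iota$ has a semipositive anticanonical bundle.
\end{proposition}

\begin{proof}
Let $\lambda>1$ be the Salem number with minimal polynomial $x^4-x^3-x^2-x+1$. Choose a nodal cubic over $\Q$ with split node, and nine points over $\Q(\lambda)$ that give the normal bundle $\lambda$. On $S=S_\lambda$ the multiplier ideal is $\sO_S(-C)$.

Choose $\iota$ such that $\lambda'=\iota(\lambda)$ has absolute value one. The algebraic number $\lambda'$ is not a root of unity, so it satisfies the Diophantine condition by Baker's theorem on linear forms in logarithms \cite[Theorem 3.1]{Bak75}. Thus the anticanonical bundle of $S^\iota=S_{\lambda'}$ is semipositive.
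\end{proof}

In particular, no construction compatible with automorphisms of the base field gives the multiplier ideal of $\Tmin(L)$ for every nef line bundle $L$.

\end{document}
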